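\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\ugamma}{\underline{\gamma}}
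\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Stable maps with a marked branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov and Schimpf expressed Gromov--Witten cycles of target curves through Hurwitz cycles and $I$-functions. We give a short proof of their formula, in the same generality and in Chow groups. We mark one point of the branch divisor and localise on the degeneration of the target to the normal cone of this point. The outcome is a linear recursion whose solution is the formula. Neither intermediate stability conditions nor entangled tails are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
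\tableofcontents

\section{Introduction}

\subsection{Results}
Fix a degree $d\geq 1$. Ramified covers of a curve have two standard compactifications. For stable maps, branch points may collide, and the source may acquire nodes and contracted components. For the admissible covers of Harris and Mumford \cite{HM}, the target bubbles so that branch points stay apart. The two spaces define Gromov--Witten cycles $\mathsf{GW}_g$ and Hurwitz cycles $\mathsf{H}_{\ueta}$ on moduli spaces of source curves. Nesterov and Schimpf \cite[Theorem 2.7]{NS} proved that
\begin{equation}\label{intro}
\mathsf{GW}_g=\sum_\Gamma\frac{1}{\Aut(\Gamma)}\,\gl_{\Gamma*}\Big(\mathsf{H}_{\ueta}\boxtimes\prod_{i=1}^k\mathsf{I}_{v_i}(-\tpsi_i)\Big).
\end{equation}
Here $\Gamma$ is a star-shaped graph with non-root vertices $v_1,\dots,v_k$, and the $I$-functions $\mathsf{I}_{v}$ are the vertex terms of torus localisation on $\p^1$. The target may move, and relative points and arbitrary insertions are allowed. They deduce from it the Gromov--Witten/Hurwitz correspondence of \cite{OP} and a recursion for hyperelliptic cycles.

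We derive \eqref{intro} from an identity with only one non-root vertex. Let $M$ be a space of stable maps whose branch divisors have degree $b$. Proposition \ref{recursion} states that
\begin{equation}\label{introrec}
b\cdot[M]^{\vir}=\sum_v\frac{b(v)}{\Aut(\eta)}\,\xi_{v*}\Big([M_v]^{\vir}\boxtimes I_v(-\tpsi)\Big).
\end{equation}
The space $M_v$ parametrises stable maps with one more relative point, of profile $\eta$, and with branch divisors of smaller degree $b-b(v)$. The map $\xi_v$ glues in the vertex $v$. By induction on $b$, we obtain:
\begin{itemize}
\item[(1)] The formula in the Chow group of the space of stable maps, Theorem \ref{main}.
\item[(2)] The main theorem of \cite{NS}, Corollary \ref{NStheorem}, including the rubber $\p^1$ and the unmarked moving curve of genus one.
\end{itemize}
The same calculation gives the companion formula for the polar part of $I$-functions, Theorem \ref{polar}, which is shown in \cite{NS} to refine the ELSV formula \cite{ELSV}.

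\subsection{Methods}
The proof in \cite{NS} moves from stable maps to admissible covers through the stability conditions of \cite{N1,N2}. At each wall, several points of the target can become unstable at once. This is handled with Zhou's entangled tails \cite{Z2}, which require an iterated blow-up of the stack of targets, a master space with its own stability condition and properness theorem, and an evaluation of the exceptional divisors. The last step relies on a separate wall-crossing for the polar parts of $I$-functions, and produces terms that cancel at the end.

We treat one point of the target at a time. The universal branch divisor is finite and flat of degree $b$ over $M$, so marking a branch point multiplies the virtual class by $b$. We degenerate the target to the normal cone of the marked point, and consider ordinary relative stable maps to the fibres of this degeneration. Each fixed map then has at most one parametrised rational tail, and the residue of the localisation formula is exactly \eqref{introrec}.

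The closest earlier construction is Zhou's master space for Landau--Ginzburg theory \cite{Z1}, which changes the weight of one light marking by adding a tangent vector at it; see \cite{GZZ} for a recent use. On the level of target curves with ordered branch points, the space on which we localise is essentially his. The observation made here is that a point of the branch divisor can play the role of that marking, and that the multiplicities $b$ and $b(v)$ which then appear generate the whole sum over graphs. Degeneration to the normal cone is used to compare absolute and relative theories in \cite{MP}, and is combined with localisation in \cite{FL}. Inserting a class of the branch divisor into a localisation formula goes back to \cite{FP}. Our treatment of the fixed loci follows Graber and Vakil \cite{GV}.

From \cite{NS} we take only the definitions. The proof uses the branch divisor of \cite{FP}, torus localisation \cite{GP,Kr}, and the basic properties of relative stable maps \cite{Li1,Li2,AF}. The latter are usually written for one-parameter degenerations, so we verify them for families of curves in Appendix \ref{appendix}.

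\section{Cycle-valued wall-crossing formula}

\subsection{Targets}\label{targets}
We work over $\BC$, with rational Chow groups. The nodes and markings of a marked nodal curve are called its \emph{special points}.

A \emph{target family} is a family $\CX\to S$ of connected nodal curves of genus $h$ with markings $x_1,\dots,x_m$ over a connected, smooth and proper Deligne--Mumford stack, such that the smoothing parameters of the nodes of each fibre are part of a system of local coordinates on $S$. The fibres need not be stable. The main examples are the universal curve over the space $\Mbar^\circ_{h,m}$ of connected stable curves, and a fixed smooth curve.

An \emph{expansion} $Y\to X$ of a fibre is obtained by inserting chains of rational curves at special points of $X$, a marking being moved to the end of its chain. The inserted components are called \emph{bridges}.

Put $S_1=\CX$. The pullback of $\CX$ to $S_1$ has a tautological section $y$. Inserting a rational component whenever $y$ meets a special point \cite{Kn}, we obtain a target family $\CX_1\to S_1$ with markings $x_1,\dots,x_m,y$. After $k$ such steps we have a target family $\CX_k\to S_k$, whose additional markings $y_1,\dots,y_k$ play symmetric roles. For the universal curve, $S_k=\Mbar^\circ_{h,m+k}$.

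We also allow the two \emph{unstable types} $(h,m)=(0,2)$ and $(1,0)$. For these, an expansion is any semistable curve of the given type, and all its components count as bridges. We take $\CX_k$ to be the universal curve over $S_k=\Mbar^\circ_{h,m+k}$ for $k\geq1$, and put $\CX=S_1$. The only remaining type allowed in \cite{NS} is $(0,0)$. There the target is a fixed $\p^1$, as in \cite[Section 7]{NS}, and this is a target family.

In all cases, Knudsen's correspondence between adding and forgetting a marking gives the following equivalence, which holds in families.
\begin{itemize}
\item[$(*)$] An expansion $Y$ of a fibre of $\CX$ with a non-special point $y\in Y$ is the same as an expansion of a fibre of $\CX_1$ with no chain inserted at the last marking. The bridges of the latter are those bridges of the former which do not contain $y$.
\end{itemize}

\subsection{Admissible covers and stable maps}
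Let $\umu=(\mu^1,\dots,\mu^m)$ be a vector of partitions of $d$, and let $Y$ be a connected $m$-marked nodal curve of genus $h$. An \emph{admissible map} is a Kontsevich stable map
\[
f\colon(C,p_1,\dots,p_n)\to Y
\]
of degree $d$ from a possibly disconnected curve of genus $g=1-\chi(\CO_C)$, such that:
\begin{itemize}
\item no connected component of $C$ is contracted;
\item over a neighbourhood of the special points, $f$ is an admissible cover with profile $\mu^i$ over $x_i$, and no $p_j$ lies there.
\end{itemize}
The points over $x_i$ are labelled by the parts of $\mu^i$. We use the orbifold model of admissibility \cite{ACV,AF}, recalled in Section \ref{twisted}. This is one of the equivalent models permitted in \cite[Remark 2.1]{NS}. Tangent and cotangent lines always refer to coarse curves.

Let $\br(f)$ be the sum of $\sum_jf(p_j)$ and the Fantechi--Pandharipande branch divisor of $f$ over the non-special locus of $Y$. We denote by
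\[
\Mbar_{g,n}(\CX,\umu)
\]
the stack of admissible maps to expansions of fibres of $\CX$ for which \emph{every bridge meets $\br(f)$}. This condition is equivalent to the finiteness of the automorphism group, so it defines the usual space of relative stable maps.

\begin{proposition}\label{standard}
\leavevmode
\begin{itemize}
\item[(a)] In a family of admissible maps, $\br(f)$ is an effective relative Cartier divisor, compatible with base change. Its support consists of the points $f(p_j)$ and the non-special points over which $f$ is not \'etale. Its degree is
\begin{equation}\label{degree}
b=2g-2+n-d(2h-2)-\sum_{i=1}^m\big(d-\ell(\mu^i)\big).
\end{equation}
\item[(b)] The stack $\Mbar_{g,n}(\CX,\umu)$ is a proper Deligne--Mumford stack.
\item[(c)] The stack $\FT(\CX)$ of orbifold expansions is smooth. Relative to it, $\Mbar_{g,n}(\CX,\umu)$ has the perfect obstruction theory
\[
R\Gamma(C,K_f\otimes\omega_C),\qquad K_f=\Big[f^*\Omega_Y\to\Omega_C\big(\textstyle\sum_jp_j\big)\Big]\quad\text{in degrees $-1$ and $0$}.
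\]
\end{itemize}
\end{proposition}

These facts are standard; see Appendix \ref{appendix}. By \cite[Section 7]{BF}, the resulting virtual classes are compatible with products, with smooth base change over $\FT(\CX)$, and with Gysin pullback to smooth divisors of $\FT(\CX)$.

We call $b$ the \emph{branching degree}. A map with $b=0$ has no markings $p_j$, its target has no bridges, and $K_f$ is acyclic. In this case we have a space of admissible covers with its ordinary fundamental class. Thus, for partitions $\ueta=(\eta^1,\dots,\eta^k)$ of $d$, the space of admissible covers with $k$ moving branch points is
\[
\Hbar(\CX,\umu,\ueta)=\Mbar_{g_0,0}\big(\CX_k,(\umu,\ueta)\big),
\]
where
\begin{equation}\label{RH}
2g_0-2=d(2h-2)+\sum_{i=1}^m\big(d-\ell(\mu^i)\big)+\sum_{i=1}^k\big(d-\ell(\eta^i)\big).
\end{equation}
On any space of maps to $\CX_k$, we write $\tpsi_i$ for the cotangent class of the expanded target at $y_i$. We write $\Aut(\eta)$ for the number of permutations of equal parts of $\eta$, and $\Aut(\ueta)=\prod_i\Aut(\eta^i)$.

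\subsection{Vertex}
A \emph{label} is a triple $v=(g_v,N,\eta)$, where $g_v\in\BZ$, $N\subseteq\{1,\dots,n\}$, and $\eta$ is a partition of $d$. Let
\[
\Vbar_v=\Mbar_{g_v,N}\big((\p^1,\infty),\eta\big)
\]
be the space of stable maps to a parametrised line relative to $\infty$, with markings indexed by $N$. We call its branching degree
\[
b(v)=2g_v-2+d+\ell(\eta)+|N|
\]
the \emph{weight} of $v$. Let $V_v\subset\Vbar_v$ be the open locus where the target has no bridges.

Let $\BC^*$ scale $\p^1$, so that the tangent line at $0$ has equivariant class $z$. Write $F_v=V_v^{\BC^*}$. The branch divisor of a map in $F_v$ is invariant and avoids $\infty$, hence
\begin{equation}\label{fixedbr}
\br(f)=b(v)\cdot[0]\qquad\text{for }f\in F_v.
\end{equation}
This closed condition singles out $F_v$ in the fixed locus of $\Vbar_v$. So $F_v$ is a union of connected components of that locus, and is proper.

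\begin{definition}
The $I$-function of a label $v$ is
\[
I_v(z)=z\cdot\prod_j\eta_j\cdot\frac{[F_v]^{\vir}}{e_{\BC^*}(N^{\vir})}\in A_*(F_v)[z^{\pm}].
\]
In an expression $I_v(-\tpsi)$, negative powers of $z$ are discarded before the substitution.
\end{definition}

The class $[F_v]^{\vir}$ is the ordinary fundamental class \cite{GP,GV}, so the pushforward of $I_v$ to the moduli space of source curves is the $I$-function $\mathsf{I}_v=\mathsf{I}_{g_v,|N|,\eta}$ of \cite[Definition 2.5]{NS}. We will not need its explicit form.

\subsection{Gluing and contraction}\label{contraction}
Let $\widehat Y$ be obtained from an expansion $Y$ by attaching unmarked trees of rational curves at non-special points, and let $\hat f$ be an admissible map to $\widehat Y$. Composing with $\widehat Y\to Y$ and stabilising the source, we get an admissible map $f$ to $Y$, the \emph{contraction} of $\hat f$. Only the coarse curves over the trees enter this construction.

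Contraction works in families. Indeed, locally on the base, $\widehat Y\to Y$ is the stabilisation with respect to auxiliary markings placed on all components of $Y$, and stabilisation of curves and maps commutes with base change \cite{Kn,BM}. It has the following properties.
\begin{itemize}
\item[(C1)] Nothing changes over a neighbourhood of the special points of $Y$. In particular, the cotangent lines at the markings of the target are preserved.
\item[(C2)] The divisor $\br(f)$ is the pushforward of $\br(\hat f)$. To see this, contract one tree at a time: the two divisors agree away from its attaching point, and have the same degree by \eqref{degree}.
\item[(C3)] Contracting in several stages gives the same result.
\end{itemize}

Let $v_i=(g_i,N_i,\eta^i)$, $i=1,\dots,k$, be labels of positive weight with disjoint sets $N_i$. Let $N_0$ be the complement of their union, and define $g_0$ by
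\begin{equation}\label{genus}
g=g_0+\sum_{i=1}^k\big(g_i+\ell(\eta^i)-1\big).
\end{equation}
We define a morphism
\begin{equation}\label{xi}
\xi\colon\Mbar_{g_0,N_0}\big(\CX_k,(\umu,\ueta)\big)\times\prod_{i=1}^kF_{v_i}\longrightarrow\Mbar_{g,n}(\CX,\umu)
\end{equation}
as follows. Attach the $i$-th line to the target by identifying $\infty$ with $y_i$, glue the sources along points with equal labels, and take the contraction. Each bridge of the resulting target either was a bridge before, or carried a tree containing one of the new lines. By (C2), it meets the branch divisor in both cases, so $\xi$ is well defined. By \eqref{degree}, the first factor in \eqref{xi} has branching degree $b-\sum_ib(v_i)$.

\subsection{Star-shaped graphs}
A \emph{graph} $\Gamma$ for $\Mbar_{g,n}(\CX,\umu)$ consists of a root joined to $k\geq0$ unordered vertices with labels $v_1,\dots,v_k$, such that
\[
b(v_i)>0,\qquad\coprod_{i=1}^kN_i=\{1,\dots,n\},\qquad\sum_{i=1}^kb(v_i)=b.
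\]
The root has the genus $g_0$ given by \eqref{genus}. The last condition is then equivalent to \eqref{RH}, so these are exactly the graphs of \cite[Theorem 2.7]{NS}. There are finitely many of them. Let $\Aut(\Gamma)$ be the number of permutations of the non-root vertices which preserve the labels. For a graph, \eqref{xi} becomes
\[
\xi_\Gamma\colon\Hbar(\CX,\umu,\ueta)\times\prod_{i=1}^kF_{v_i}\longrightarrow\Mbar_{g,n}(\CX,\umu).
\]

\subsection{Wall-crossing formula}

\begin{theorem}\label{main}
For every target family, and for both unstable types, the following holds in $A_*(\Mbar_{g,n}(\CX,\umu))$:
\[
[\Mbar_{g,n}(\CX,\umu)]^{\vir}=\sum_\Gamma\frac{1}{\Aut(\Gamma)\Aut(\ueta)}\,\xi_{\Gamma*}\Big([\Hbar(\CX,\umu,\ueta)]\boxtimes\prod_{i=1}^kI_{v_i}(-\tpsi_i)\Big).
\]
\end{theorem}

To obtain the formulation of \cite{NS}, let $\pi$ send a map to its stabilised source, with the points over the markings of the target marked. As in \cite{NS}, an unstable connected component contributes a point to the moduli space of curves. Let $\gl_\Gamma$ glue curves according to $\Gamma$ and stabilise the result.

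Let $\rho$ be the projection to $S$, and let $\ev_j$ and $\widetilde{\ev}_i$ be the maps to $\CX$ given by $f(p_j)$ and $y_i$. For the unstable types, evaluation at a point means stabilising the target with that point added to $x_1,\dots,x_m$, and $\rho$ is the constant map or the $j$-invariant. Given $\gamma_1,\dots,\gamma_n\in H^*(\CX)$ and $\alpha\in H^*(S)$, put
\begin{align*}
\mathsf{GW}_{g,\umu}(\ugamma;\alpha)&=\frac{1}{\Aut(\umu)}\,\pi_*\Big(\prod_{j=1}^n\ev_j^*\gamma_j\cdot\rho^*\alpha\cap[\Mbar_{g,n}(\CX,\umu)]^{\vir}\Big),\\
\mathsf{H}_{\umu,\ueta}(\gamma_\Gamma;\alpha)&=\frac{1}{\Aut(\umu)\Aut(\ueta)}\,\pi_*\Big(\prod_{j=1}^n\widetilde{\ev}_{i(j)}^*\gamma_j\cdot\rho^*\alpha\cap[\Hbar(\CX,\umu,\ueta)]\Big),
\end{align*}
where $i(j)$ is defined by $j\in N_{i(j)}$.

\begin{corollary}[{\cite[Theorem 2.7]{NS}}]\label{NStheorem}
With the powers of $\tpsi_i$ inserted in the Hurwitz cycle,
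\[
\mathsf{GW}_{g,\umu}(\ugamma;\alpha)=\sum_\Gamma\frac{1}{\Aut(\Gamma)}\,\gl_{\Gamma*}\Big(\mathsf{H}_{\umu,\ueta}(\gamma_\Gamma;\alpha)\boxtimes\prod_{i=1}^k\mathsf{I}_{v_i}(-\tpsi_i)\Big).
\]
\end{corollary}

\begin{proof}
By the construction of $\xi_\Gamma$,
\[
\ev_j\circ\,\xi_\Gamma=\widetilde{\ev}_{i(j)},\qquad\rho\circ\xi_\Gamma=\rho,\qquad\pi\circ\xi_\Gamma=\gl_\Gamma\circ(\pi\times\dots\times\pi).
\]
Cap Theorem \ref{main} with the insertions, apply $\pi_*$ and the projection formula, and divide by $\Aut(\umu)$.
\end{proof}

\begin{remark}
For the universal curve and the unstable types, the targets of admissible covers are stable. So are the sources, since the log canonical bundle of the source is pulled back from the target. The local form of the cover then gives $\tpsi_i=\eta^i_1\,\pi^*\psi$, where $\psi$ is the cotangent class at the point labelled by $\eta^i_1$. Thus $\tpsi_i$ may be inserted after applying $\pi_*$, as is done in \cite{NS}. The variant in which $\alpha$ is replaced by a base change to some $B\to S$ follows from Theorem \ref{main} by refined pullback, because $S$ is smooth.
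\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Idea of the proof}
Write $M=\Mbar_{g,n}(\CX,\umu)$. For a label $v=(g_v,N,\eta)$, put
\[
M_v=\Mbar_{g-g_v-\ell(\eta)+1,\ \{1,\dots,n\}\setminus N}\big(\CX_1,(\umu,\eta)\big).
\]
This space has branching degree $b-b(v)$. Let $\tpsi$ be its cotangent class at $y$. For $b(v)>0$, let $\xi_v\colon M_v\times F_v\to M$ be the map \eqref{xi}.

\begin{proposition}\label{recursion}
We have
\[
b\cdot[M]^{\vir}=\sum_{0<b(v)\leq b}\frac{b(v)}{\Aut(\eta)}\,\xi_{v*}\Big([M_v]^{\vir}\boxtimes I_v(-\tpsi)\Big).
\]
\end{proposition}

We will construct a proper space $Z$ with a $\BC^*$-action and an invariant map to $M$. One part of its fixed locus is the universal branch divisor of $M$, which gives the left-hand side. The other parts give the terms on the right. The theorem follows by induction in Section \ref{induction}.

\subsection{Degeneration to the normal cone}
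Let $L$ be the line bundle on $S_1$ formed by the tangent lines of $\CX_1$ at $y$. Let $P\to S_1$ be its projective completion, with zero section $P_0$ and infinity section $P_\infty$. Define
\[
\CW=\mathrm{Bl}_{y\times_{S_1}P_0}\big(\CX_1\times_{S_1}P\big)\longrightarrow P.
\]
A local fibre coordinate $u$ on $\CX_1$ centred at $y$ induces a linear coordinate $t=du$ on $L$, and we are blowing up the locus $u=t=0$. On the exceptional divisor, the ratio $u/t$ does not depend on the choice of $u$. Therefore
\[
\CW|_{P_0}=\CX_1\cup(S_1\times\p^1),
\]
where $y$ is glued to $\infty$. We refer to this point as the \emph{new node}. Its smoothing parameter is $t$, so $\CW\to P$ is a target family with markings $x_1,\dots,x_m$.

The strict transform of $y$ is a section $\sigma$ of $\CW$, which we do not count as a marking. It avoids the special points, so it lifts uniquely to every expansion. Over $P_0$ it passes through $0\in\p^1$.

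Let $\lambda\in\BC^*$ act by $t\mapsto\lambda^{-1}t$, and trivially on $\CX_1$. Then $\lambda$ multiplies $u/t$ by $\lambda$, which is the action on $\p^1$ used to define $I$-functions. The normal bundle of $P_\infty$ has class $z-c_1(L)$.

Consider the proper stacks
\[
\CM=\Mbar_{g,n}(\CW,\umu),\qquad Z=\{f\in\CM\mid\sigma\in\br(f)\}.
\]
More precisely, $Z$ is the zero locus of the canonical invariant section of the line bundle $\CO(Z):=\sigma^*\CO(\br)$.

By $(*)$, the target of a map in $\CM$ is an expansion $Y$ of a fibre of $\CX$ with a non-special point $y$, except that over $P_0$ a rational chain ending in $\p^1$ is attached at $y$. The image of $\sigma$ in $Y$ is $y$. The bridges of $Y$ which do not contain $y$ meet the branch divisor, by stability in $\CM$. For a map in $Z$, the point $y$ itself lies in the branch divisor of the contraction, by (C2). Hence contraction defines a proper morphism
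\[
c\colon Z\to M.
\]
It is $\BC^*$-invariant, because the action changes only the map from the target to $\CW$, and not its composite with the projection to $\CX_1$.

\subsection{Fixed loci}
For a label $v=(g_v,N,\eta)$, let $D_v\subset\CM$ be the locus of maps whose target has a node lying over the new node, such that the part of the map on the side of $\p^1$ has genus $g_v$, markings $N$ and profile $\eta$. The following is the splitting statement behind the degeneration formula \cite{Li2,AF}; see Section \ref{splitproof}.

\begin{lemma}\label{splitting}
Let $r=\lcm(\eta_1,\dots,\eta_{\ell(\eta)})$. The locus $D_v$ is the zero locus of an invariant section of an equivariant line bundle $\CO(D_v)$. Labelling the points over the node and cutting along them give equivariant proper \'etale maps
\[
D_v\xleftarrow{\ p\ }\widetilde D_v\xrightarrow{\ q\ }M_v\times\Vbar_v,\qquad\deg p=\Aut(\eta),\qquad\deg q=\frac{\prod_j\eta_j}{r},
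\]
such that
\[
p^*\big(D_v\cdot[\CM]^{\vir}\big)=q^*\big([M_v]^{\vir}\boxtimes[\Vbar_v]^{\vir}\big).
\]
Moreover, $p^*\CO(D_v)^{\otimes r}$ is the tensor product of the two tangent lines at the node.
\end{lemma}

A fixed point of $\CM$ lies over $P_\infty$ or $P_0$. The action is trivial on $\CW|_{P_\infty}$, hence on the part $\CM_\infty\subset\CM$ lying over $P_\infty$. Over $P_0$, the target is the union of an expansion of a fibre of $\CX_1$ and the line $\p^1$; here the bridges over the new node are regarded as a chain inserted at $y$. The action only scales the line, so a map is fixed if and only if its part over $\p^1$ is fixed. Consequently, the fixed locus is a finite disjoint union of closed subsets,
\begin{equation}\label{fixed}
\CM^{\BC^*}=\CM_\infty\sqcup\coprod_{0\leq b(v)\leq b}\CF_v,\qquad\CF_v=p\big(q^{-1}(M_v\times F_v)\big).
\end{equation}

\begin{lemma}\label{infinity}
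We have $c_*\big(Z\cdot[\CM_\infty]^{\vir}\big)=b\cdot[M]^{\vir}$.
\end{lemma}

\begin{proof}
By $(*)$, the part of $\FT(\CW)$ over $P_\infty$ is the non-special locus of the universal curve over $\FT(\CX)$. In particular, it is smooth over $\FT(\CX)$. Its base change to $M$ is the non-special locus $U$ of the universal target of $M$. Thus $U$ is the open substack of $\CM_\infty$ where the map remains stable after forgetting $y$, and $[\CM_\infty]^{\vir}|_U$ is the flat pullback of $[M]^{\vir}$.

As we saw when defining $c$, the substack $U$ contains $Z\cap\CM_\infty$. Inside $U$, this intersection is the universal branch divisor. By Proposition \ref{standard}(a), it is a relative Cartier divisor, finite and flat of degree $b$ over $M$. So $Z\cdot[\CM_\infty]^{\vir}$ is the flat pullback of $[M]^{\vir}$ to this divisor, and its pushforward is $b\cdot[M]^{\vir}$.
\end{proof}

\subsection{Localisation}\label{localisation}
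For a Deligne--Mumford stack of finite type with a $\BC^*$-action, pushforward from the fixed locus is an isomorphism on equivariant Chow groups after inverting $z$ \cite[Theorem 5.3.5]{Kr}. Hence an equivariant class $\beta$ is the pushforward of a unique class on the fixed locus. We denote by $\loc_F(\beta)\in A_*(F)[z^\pm]$ its part on a union $F$ of fixed components. The virtual localisation formula \cite{GP,GV} for maps to $\p^1$ says that
\begin{equation}\label{GP}
\loc_{F_v}[\Vbar_v]^{\vir}=\frac{[F_v]^{\vir}}{e_{\BC^*}(N^{\vir})}=\frac{I_v(z)}{z\prod_j\eta_j}.
\end{equation}

By uniqueness, $\loc$ commutes with equivariant \'etale pullback. It also commutes with intersection with the zero locus $D$ of an invariant section of a line bundle $\CO(D)$. If $F\subset D$ and $\CO(D)$ has non-zero weight on $F$, it follows that
\begin{equation}\label{divisor}
\loc_F(\beta)=\frac{\loc_F(D\cdot\beta)}{c_1(\CO(D))}.
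\end{equation}
All fractions are expanded in powers of $1/z$.

Taking $D=F=\CM_\infty$ in \eqref{divisor}, we get
\begin{equation}\label{locinfty}
\loc_{\CM_\infty}[\CM]^{\vir}=\frac{[\CM_\infty]^{\vir}}{z-c_1(L)}.
\end{equation}
Now take $D=D_v$ and $F=\CF_v$. On $\CF_v$, the two tangent lines at the node have classes $-\tpsi$ and $-z$, so $\CO(D_v)$ has class $-(z+\tpsi)/r$. Lemma \ref{splitting} and \eqref{GP} give
\begin{equation}\label{locv}
\loc_{\CF_v}[\CM]^{\vir}=-\frac{1}{\Aut(\eta)}\cdot\frac{r}{\prod_j\eta_j}\cdot p_*q^*\left(\frac{[M_v]^{\vir}\boxtimes I_v(z)}{z\,(z+\tpsi)}\right).
\end{equation}

\subsection{Residue}\label{residue}
By \eqref{fixed}, the class $[\CM]^{\vir}$ is the sum of the pushforwards of \eqref{locinfty} and \eqref{locv}. We intersect this identity with $Z$ and apply $c_*$.

By \eqref{fixedbr}, the locus $\CF_v$ is disjoint from $Z$ if $b(v)=0$. If $b(v)>0$, then $\CF_v$ is contained in $Z$, and $\CO(Z)$ restricts to $(T_0\p^1)^{\otimes b(v)}$ on it. Intersection with $Z$ therefore multiplies \eqref{locv} by $b(v)z$. Over $\CF_v$ we have $c\circ p=\xi_v\circ q$, and the degree of $q$ cancels the factor $r/\prod_j\eta_j$. We arrive at the following identity in $A_*(M)[z^\pm]$:
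\begin{equation}\label{key}
c_*\big(Z\cdot[\CM]^{\vir}\big)=c_*\left(\frac{Z\cdot[\CM_\infty]^{\vir}}{z-c_1(L)}\right)-\sum_{0<b(v)\leq b}\frac{b(v)}{\Aut(\eta)}\,\xi_{v*}\left(\frac{[M_v]^{\vir}\boxtimes I_v(z)}{z+\tpsi}\right).
\end{equation}

We take the coefficient of $z^{-1}$. The left-hand side lies in $A_*(M)[z]$, since $c$ is proper and invariant, so it contributes zero. The first term on the right contributes $b\cdot[M]^{\vir}$, by Lemma \ref{infinity}. Finally,
\[
[z^{-1}]\,\frac{z^a}{z+\tpsi}=\begin{cases}(-\tpsi)^a&\text{if }a\geq0,\\0&\text{if }a<0,\end{cases}
\]
so $I_v(z)/(z+\tpsi)$ contributes $I_v(-\tpsi)$. This proves Proposition \ref{recursion}.\qed

\subsection{Solving the recursion}\label{induction}
We prove Theorem \ref{main} by induction on $b$, for all targets at once. If $b<0$, or if $b=0$ and $n>0$, then $M$ is empty and there are no graphs. If $b=n=0$, then the only graph has $k=0$, and $M$ is the corresponding space of admissible covers with its fundamental class.

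Assume $b>0$. For a graph $\Gamma$, put
\[
\mathsf{C}(\Gamma)=\frac{1}{\Aut(\ueta)}\,\xi_{\Gamma*}\Big([\Hbar(\CX,\umu,\ueta)]\boxtimes\prod_{i=1}^kI_{v_i}(-\tpsi_i)\Big).
\]
Each space $M_v$ in Proposition \ref{recursion} has branching degree less than $b$. By induction, $[M_v]^{\vir}$ is given by the theorem as a sum over graphs $\Gamma'$ for $M_v$. Adding to $\Gamma'$ a vertex with label $v$ produces a graph $\Gamma=\Gamma'+v$ for $M$. By (C3), we have $\xi_\Gamma=\xi_v\circ(\xi_{\Gamma'}\times\mathrm{id})$. By (C1), the class $\xi_{\Gamma'}^*\tpsi$ is the cotangent class at the marking of the added vertex. The projection formula now gives
\[
b\cdot[M]^{\vir}=\sum_{v,\,\Gamma'}\frac{b(v)}{\Aut(\Gamma')}\,\mathsf{C}(\Gamma'+v).
\]
A given graph $\Gamma$ appears in this sum once for each distinct label $v$ that it carries. If $v$ occurs $e_v$ times in $\Gamma$, then $\Aut(\Gamma)=e_v\Aut(\Gamma')$. The total coefficient of $\mathsf{C}(\Gamma)$ is therefore
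\[
\frac{1}{\Aut(\Gamma)}\sum_ve_v\,b(v)=\frac{b}{\Aut(\Gamma)}.
\]
Dividing by $b$ completes the proof of Theorem \ref{main}.\qed

\section{The polar part of $I$-functions}
The type $(h,m)=(0,1)$ is excluded from Corollary \ref{NStheorem}, and is the subject of a separate formula in \cite{NS}. We have not used this formula, and it follows from the same calculation.

Let $w=(g,\{1,\dots,n\},\mu)$ be a label of weight $b>0$. Consider the graphs $\Gamma$ associated with $(h,m)=(0,1)$ and the profile $\mu$ which have $k\geq2$ non-root vertices. Let $\Hbar(\mu,\ueta)$ be the corresponding space of admissible covers over $\Mbar^\circ_{0,1+k}$, and let $\tpsi_\infty$ be the cotangent class of the target at the marking with profile $\mu$.

\begin{theorem}[{\cite[Theorem 6.1]{NS}}]\label{polar}
For every $a\geq0$,
\[
[z^{-a-1}]\,\mathsf{I}_w(z)=\sum_\Gamma\frac{\prod_j\mu_j}{\Aut(\Gamma)\Aut(\ueta)}\,\gl_{\Gamma*}\Big(\pi_*\big(\tpsi_\infty^a\cap[\Hbar(\mu,\ueta)]\big)\boxtimes\prod_{i=1}^k\mathsf{I}_{v_i}(-\tpsi_i)\Big).
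\]
\end{theorem}

\begin{proof}
We repeat Sections \ref{localisation} and \ref{residue} with $\Vbar_w$ in place of $\CM$, the point $0\in\p^1$ in place of $\sigma$, and $\pi$ in place of $c$. The fixed locus consists of $F_w$ and of loci $\CF_v$ glued from $M_v\times F_v$, where $M_v$ is now the space of maps of unstable type $(0,2)$ with profiles $(\mu,\eta)$. Lemma \ref{splitting} holds for the nodes over $\infty$ with the same proof, so \eqref{locv} is unchanged; this is the relative localisation formula \cite[Theorem 3.6]{GV}.

The equivariant class $\tpsi_\infty$ equals $z$ on $F_w$, and is pulled back from $M_v$ on $\CF_v$. By \eqref{fixedbr} and \eqref{GP}, the contribution of $F_w$ to $\pi_*(\tpsi_\infty^a\cap Z\cdot[\Vbar_w]^{\vir})$ is $b\,z^a\,\mathsf{I}_w(z)/\prod_j\mu_j$. The vanishing of the coefficient of $z^{-1}$ reads
\[
\frac{b}{\prod_j\mu_j}\,[z^{-a-1}]\,\mathsf{I}_w(z)=\sum_{0<b(v)<b}\frac{b(v)}{\Aut(\eta)}\,\pi_{v*}\Big(\big(\tpsi_\infty^a\cap[M_v]^{\vir}\big)\boxtimes I_v(-\tpsi)\Big),
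\]
where $\pi_v$ glues the two sources and stabilises. Labels of weight $b$ do not occur, because a space of unstable type with branching degree zero is empty. It remains to apply Theorem \ref{main} to each $M_v$ and to collect terms as in Section \ref{induction}.
\end{proof}

\appendix

\section{Relative stable maps to families of curves}\label{appendix}
This appendix verifies Proposition \ref{standard} and Lemma \ref{splitting}. Nothing in it is new: the arguments are those of \cite{ACV,AF,FP}, written for a family of target curves.

\subsection{Orbifold targets and the obstruction theory}\label{twisted}
The stack $\FT(\CX)$ parametrises balanced twisted curves whose coarse curve is an expansion of a fibre of $\CX$. A twisted node of order $r$ has a smoothing parameter $\tau$, and the parameter of the coarse node is $\tau^r$ \cite{Ols}. If a node of $X$ with parameter $t$ is replaced by a chain whose nodes have orders $r_0,\dots,r_e$, then $t=\tau_0^{r_0}\cdots\tau_e^{r_e}$. The parameters $\tau$ of all nodes of $Y$, together with the coordinates on $S$ which are not smoothing parameters, are coordinates on a smooth chart of $\FT(\CX)$. For the unstable types, $\FT(\CX)$ is open in the stack of twisted curves. In all cases $\FT(\CX)$ is smooth, and each node defines a smooth branch $\tau=0$ of its boundary.

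In the orbifold model, the source is a twisted curve as well. Admissibility means that $f$ is representable, finite and \'etale over a neighbourhood of the special points, and that the order of each special point is the least common multiple of the ramification indices of the coarse map over it \cite{ACV}. These conditions and stability are open in the stack of representable maps from twisted curves to the universal curve over $\FT(\CX)$. Hence $\Mbar_{g,n}(\CX,\umu)$ is algebraic and inherits the usual obstruction theory for maps \cite[Appendix C]{AF}, which is the one in Proposition \ref{standard}(c).

The complex $K_f$ is acyclic over the complement of $\br(f)$, and is perfect of amplitude $[-1,0]$. Also, $\mathrm{Hom}(K_f,\CO_C)=0$ by stability. So $\mathrm{Ext}^i(K_f,\CO_C)$ vanishes unless $i=1,2$, and the obstruction theory is perfect.

\subsection{Branch divisor}
Over the non-special locus of the target, \cite[Section 2]{FP} associates to the perfect complex
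\[
Q=Rf_*[f^*\omega_Y\to\omega_C]
\]
a relative Cartier divisor which commutes with base change. On a geometric fibre, it is the sum of the branch divisors of the non-contracted components of the normalisation of $C$, of $(2g(E)-2)f(E)$ for each contracted component $E$ of the normalisation, and of twice the images of the nodes \cite[Section 3.1]{FP}. After adding $\sum_jf(p_j)$, stability gives the description of the support, and the Riemann--Hurwitz formula gives \eqref{degree}.

For effectivity in families, let $A$ be a maximal connected contracted subcurve of a geometric fibre. Since $A$ meets the rest of $C$, we have $H^1(A,\omega_C|_A)=0$, and no non-zero section of $f^*\omega_Y$ is supported on $A$. So the restriction of $Q$ to each fibre is a torsion sheaf in degree $0$ on a smooth curve. It follows that $Q$ is locally given by a square matrix in degrees $-1$ and $0$. Its determinant defines the divisor, which is therefore effective.

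\subsection{Properness}
A target has at most $b$ bridges, and the orders of its special points divide $d!$. With the boundedness of stable maps, this shows that $\Mbar_{g,n}(\CX,\umu)$ is of finite type. It is Deligne--Mumford because its automorphism groups are finite.

We check the valuative criterion, allowing finite base changes. Consider a map over the generic point of the spectrum $\Delta$ of a discrete valuation ring, and write its branch divisor as a sum of $b$ sections. Since $S$ is proper, the underlying fibre of $\CX$ extends uniquely to a family $X\to\Delta$.

We first extend the target. Choose disjoint non-special sections $a_j$ of $X$, three through each component of the closed fibre. Give weight $1$ to the $x_i$, weight $2/3$ to the $a_j$, and a weight $\epsilon>0$ with $b\epsilon<1/3$ to the branch points. A weighted curve is stable, and reduces to $(X,x_i,a_j)$ on forgetting the branch points, exactly when it is an expansion of $X$ whose branch points are non-special and meet every bridge. Spaces of weighted stable curves are proper \cite[Theorem 2.1]{Has}, so the coarse target and its branch divisor extend uniquely to such a pair $(Y,B)$ over $\Delta$. For the unstable types the argument is the same, without $X$ and the $a_j$.

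Next we extend the map. The coarse map has a unique limit as a Kontsevich stable map to $Y$. On the other hand, the generic fibre determines a twisted cover of the generic target marked by the $x_i$, the $a_j$ and the support of $B$. The stack of twisted covers of stable curves is proper \cite{ACV}, so this cover extends uniquely over the stable model. That model agrees with $Y$ away from $B$ and the $a_j$, in particular near the special points.

We use the twisted cover near the special points of $Y$, and the Kontsevich limit over the non-special locus. After shrinking the first open set, both are finite over the overlap and equal to the normalisation of $Y$ in the generic cover. They therefore glue to a family of admissible maps. Its branch divisor is flat over $\Delta$, so it equals $B$, and the limit is stable. Uniqueness follows from the uniqueness of $(Y,B)$, of the Kontsevich limit, and of the twisted cover.

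\subsection{Proof of Lemma \ref{splitting}}\label{splitproof}
Every bridge meets the branch divisor, so different nodes over the new node cut off labels of different weights. Thus the node in the definition of $D_v$ is unique. It has order $r$, and its smoothing parameter $\tau$ defines the line bundle $\CO(D_v)$ and its section. The coarse node has parameter $\tau^r$, which gives the description of $\CO(D_v)^{\otimes r}$.

Let $\widetilde D_v$ parametrise maps in $D_v$ together with a labelling of the points over the node by the parts of $\eta$. The forgetful map $p$ is finite \'etale of degree $\Aut(\eta)$.

Let $\mathfrak D$ be the stack of orbifold expansions of fibres of $\CW$ with a chosen node of order $r$ over the new node. Locally it is the smooth divisor $\tau=0$ in $\FT(\CW)$. Cutting at the node gives a morphism
\[
\mathfrak D\to\FT(\CX_1)\times\FT(\p^1,\infty).
\]
It is a gerbe over the open and closed locus where both new markings have order $r$. Its band is the cyclic group of order $r$ formed by the automorphisms of the twisted node which are trivial on the coarse curve \cite[Proposition 7.1.1]{ACV}.

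Over a given glued target, two maps are glued by a label-preserving isomorphism between their fibres over the node. These fibres are sets with an action of a cyclic group of order $r$, with labelled orbits of sizes $\eta_j$. So there are $\prod_j\eta_j$ isomorphisms. The glued map is stable exactly when both parts are, because its bridges are those of the two parts. Hence $q$ is proper and \'etale of degree $\prod_j\eta_j/r$.

By compatibility with Gysin pullback, $p^*(D_v\cdot[\CM]^{\vir})$ is the virtual class of $\widetilde D_v$ relative to $\mathfrak D$. The complex $K_f$ is acyclic near the preimage of the node, so it is the direct sum of the complexes of the two parts. The map to the cotangent complex comes from a morphism defined locally on the source, and splits in the same way. Thus the relative obstruction theory of $\widetilde D_v$ is the pullback under $q$ of that of $M_v\times\Vbar_v$. Since both $q$ and the gerbe are \'etale, the virtual classes agree. All these constructions are $\BC^*$-equivariant.\qed

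\end{document}
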